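\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\renewcommand\O{\mathcal O}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\B{\mathcal B}
\newcommand\e{\mathbf e}
\newcommand\pt{\mathrm{pt}}
\newcommand\ch{\operatorname{ch}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\title{Black hole states counting and GW invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the tilt wall-crossing equations of Donaldson-Thomas theory, in all ranks, on a Calabi-Yau 3-fold of Picard rank one. The solutions are freely parametrised by their values on the charges of BPS black holes. We deduce that wall-crossing, the Bayer-Macr\`i-Toda inequality, S-duality in every rank, the holomorphic anomaly equations, the conifold gap and the Castelnuovo bound, taken together, cannot determine the Gromov-Witten invariants of the quintic. Any solution can be changed, keeping all genera up to 90, so that the Gopakumar-Vafa invariant of genus 91 and degree 36 takes an arbitrary value. For the equations used in current computations, the same failure occurs in higher genus even if only the counts of black holes far from threshold are allowed to change.
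\end{abstract}
\maketitle

\section{Introduction}

\subsection{A black holes/DT correspondence}
Let $X$ be a projective Calabi-Yau threefold with $H^1(\O_X)=0$ and $H^2(X,\Z)=\Z H$, $H$ ample. Put $\kappa=H^3$, assume $c_2=c_2(X)\cdot H>0$, and let $\chi$ be the Euler characteristic. We write a topological $K$-theory class as
\[v=(v_0,v_1,v_2,v_3),\qquad v_i=H^{3-i}\ch_i/\kappa,\qquad \Delta(v)=v_1^2-2v_0v_2\in\tfrac1\kappa\Z.\]
A point has class $\pt=(0,0,0,1/\kappa)$. For real $t$ we set $\O(t)=(1,t,t^2/2,t^3/6)$.

The D0-D6 states, with $v_1=v_2=0$, are counted in every rank by one wall-crossing identity whose only input is $\chi$. The identity was proposed by Kontsevich-Soibelman \cite{ks}, studied and translated into GW theory by Stoppa \cite{sto}, and treated in all ranks by Nagao \cite{nag}. Wall-crossing has since been extended to arbitrary D0-D2-D4-D6 states by Toda \cite{todabg} and Feyzbakhsh-Thomas \cite{ft0,ft1}. It is now used to compute the GW invariants of $X$ itself. We ask how much of the theory these identities determine.

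If $k=v_0>0$ define $w$ by $\O(-v_1/k)\cdot v=(k,0,-\Delta/2k,w)$. The \emph{excess} of $v$ is
\begin{equation}\label{excess}
\xi(v)=\frac{\Delta^{3/2}}{3k^2}-w\quad(v_0=k>0),\qquad\qquad \xi(v)=\frac{v_2^2}{2v_1}-v_3\quad(v_0=0<v_1).
\end{equation}
Write $v^*=v^\vee$ in the first case and $v^*=-v^\vee$ in the second. Fix $\gamma\geq0$, the error allowed in the Bayer-Macr\`i-Toda inequality. The set $\B$ of \emph{black hole charges} consists of the classes of these two kinds with
\[\Delta\geq0,\qquad \xi(v)\geq-\gamma\sqrt\Delta,\qquad \xi(v^*)\geq-\gamma\sqrt\Delta.\]
A curve of degree $d$ and Euler characteristic $m$ has an ideal sheaf with class in $\B$ exactly when
\begin{equation}\label{md}
|m|\leq m_d:=\sqrt{8d^3/9\kappa}+\gamma\sqrt{2\kappa d}.
\end{equation}
For $\gamma=0$ this is the spin bound for five-dimensional black holes \cite{kkv}.

In section \ref{wc} we write down four families of equations for numbers $J_\ell(v)$ counting tilt semistable objects:
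\begin{itemize}
\item[(W1)] the wall-crossing formula;
\item[(W2)] the Bayer-Macr\`i-Toda inequality;
\item[(W3)] invariance under $\otimes\O(1)$ and duality;
\item[(W4)] Toda's product formula, in every rank.
\end{itemize}
They involve $\chi$ and the genus zero Gopakumar-Vafa invariants $n_{0,d}$, which we fix. A solution has reduced invariants $L(v)$, and those of rank one are equivalent to Gopakumar-Vafa invariants $n_{g,d}$, $g\geq1$.

\begin{thm}\label{free}
The map $J\mapsto L|_\B$ is a bijection from the solutions of \emph{(W1)--(W4)} to the functions $\B\to\C$ which are invariant under $\otimes\O(1)$ and $v\mapsto v^*$ and equal $1$ at $\O_X$. Each $J_\ell(v)$ is a polynomial in the values $L(u)$ with $u\in\B$ and $\Delta(u)\leq\Delta(v)$.
\end{thm}

\subsection{Comparison with a physics programme}
The most effective way to compute the $n_{g,d}$ uses two more families of equations, recalled in section \ref{mod}:
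\begin{itemize}
\item[(H)] the holomorphic anomaly equations with their boundary conditions;
\item[(S)] S-duality, the mock modularity of the series $h_r$ counting sheaves on surfaces in $|rH|$.
\end{itemize}
On the quintic, (H) and the Castelnuovo bound reach genus 53 \cite{hkq,afkps}. Alexandrov-Feyzbakhsh-Klemm-Pioline-Schimannek \cite{afkps} found a way to go on. Known curve counts give the polar terms of $h_r$, S-duality gives the rest of $h_r$, and wall-crossing converts this into new boundary conditions for (H). The series $h_1$ leads to genus 69, and Hecht \cite{hecht} has recently reached genus 83. See \cite{cyc} for the present state of the programme. One may hope that using all the $h_r$ would give all genera. We show that it does not.

\begin{thm}\label{barrier}
Let $X$ be the quintic and let $J$ be any solution of \emph{(W1)--(W4)}, \emph{(S)} and \emph{(H)}. Choose arbitrary numbers $t_{g,d}$ for
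\[d\geq36,\qquad 5d/2\leq g-1\leq m_d.\]
There is a solution $J'$ of the same equations whose Gopakumar-Vafa invariants in this range are the $t_{g,d}$. They agree with those of $J$ whenever $g\leq90$ or $d\leq35$. In particular the equations do not determine $n_{91,36}$.
\end{thm}

For the sextic, octic and decantic the same proof leaves genus 94, 145 and 146 undetermined. By comparison, the computation of $h_4$ for the decantic envisaged in \cite{dec} needs genus 206. If $\gamma=0$ every solution also satisfies the Castelnuovo bound, by the appendix.

The proof of Theorem \ref{barrier} changes the counts of some charges close to the boundary of $\B$. A sharper inequality than (W2) might fix those counts, and then (S) would impose new linear relations among polar terms. The next result shows that this is not the real source of the failure. We call \emph{initial value} of $v$ the number $J_\ell(v)$ at a chosen tilt stability condition of sufficiently small volume (section \ref{large}). It plays the role of the attractor invariant.

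\begin{thm}\label{robust}
Let $X$ be arbitrary and $\gamma=0$. Let $J$ solve \emph{(W1)--(W3)}, the rank one case of \emph{(W4)}, \emph{(S)}, and \emph{(H)} with some constant $N$. There is $d_1$ such that arbitrary values of $n_{g,d}$ in the range
\[d\geq d_1,\qquad Nd/2\leq g-1\leq m_d/2\]
are attained by a solution $J'$ of the same equations with the same initial values as $J$, except on classes of rank $0$ or $\pm1$ with $\xi>\Delta/40$.
\end{thm}

All polar terms of the $h_r$ have $\xi=O(\sqrt\Delta)$. So in Theorem \ref{robust} no polar state is added by hand, and still every relation required by S-duality holds.

\subsection{Scope and earlier work}
These are theorems about a system of equations. Some of the equations are proved for the geometric invariants and others are conjectural; we say which as we go, and we grant all of them. We do not impose integrality, nor relations coming from stability conditions outside the tilt family, such as the Gepner point. We do not compute the missing black hole counts. Corollary \ref{entropy} shows that their expected growth at spin zero cannot be derived from this system.

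The idea that attractor invariants are free initial data for a compact threefold goes back to Denef-Moore \cite{dm} and Kontsevich-Soibelman \cite[Section 9]{ks2}. Theorem \ref{free} is a precise version for tilt stability. Induction on $\Delta$ is the standard method of \cite{bms,ft0}, and our coordinates on a wall are those of Li's real reduction \cite{li}. The obstruction to prescribing polar terms is due to Borcherds \cite{bor}, and was applied to D4 branes by Manschot-Moore \cite{mm}. The main new ingredient is the monotonicity Lemma \ref{cone}, which locates the first polar term that a given black hole can affect.

\subsection{Plan of the paper}
Section \ref{wc} states (W1)--(W4) and proves Theorem \ref{free}. Section \ref{mod} states (S) and (H). Theorem \ref{barrier} is proved in section \ref{gw} and Theorem \ref{robust} in section \ref{large}. The appendix derives the Castelnuovo bound from the equations.

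\section{Wall-crossing side}\label{wc}

\subsection{Lines}
Let $\Lambda_+$ be the set of classes with $\Delta\geq0$ and either $v_0\neq0$ or $v_1>0$. Put $Dv=-v^\vee$, and $\xi(v)=\xi(Dv)$ in negative rank. A \emph{line} is a pair $\ell=(s,t)$ of real numbers $s<t$. Its \emph{radius} is $\rho=(t-s)/2$. A class \emph{lies on} $\ell$ if
\begin{equation}\label{xyn}
v=x\,\O(t)-y\,\O(s)-(0,0,0,n),\qquad x,y\geq0,\quad (x,y)\neq(0,0).
\end{equation}
The coordinates $x,y,n$ are additive, and
\begin{equation}\label{xy}
v_0=x-y,\qquad\Delta=4\rho^2xy,\qquad\rho(x+y)=\sqrt{\Delta+v_0^2\rho^2}.
\end{equation}
In the plane of tilt stability conditions of \cite{ft0}, $\ell$ is the chord of the boundary parabola over $[s,t]$. Semistability in class $v$ is constant along the chords on which $v$ lies.

Each $v\in\Lambda_+$ lies on exactly one line of each radius. In rank $0$ it has $s+t=2v_2/v_1$. In rank $k>0$ it has $t\leq\mu=v_1/k$ and $(\mu-s)(\mu-t)=\Delta/k^2$. Solving \eqref{xyn} gives
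\begin{equation}\label{n}
n=\xi+\frac{v_1\rho^2}{6}\quad(v_0=0),\qquad\qquad n=\frac{\Delta}{3k^2}\sqrt{\Delta+k^2\rho^2}-w\quad(v_0=k>0).
\end{equation}
The class $Dv$ lies on $\ell^\vee=(-t,-s)$ with coordinates $(y,x,n)$. So in every rank $n$ is a nondecreasing function of $\rho$, with limit $\xi(v)$ as $\rho\to0$.

A line is a \emph{wall} for $v$ if $v$ is a sum of two classes lying on it whose vectors $(x,y)$ are not proportional. The walls do not depend on $v_3$.

\begin{lem}\label{finite}
A class has finitely many walls of radius at least $\epsilon$, for any $\epsilon>0$.
\end{lem}
\begin{proof}
Let $v'$ be a summand. For $\rho$ in a compact interval, $(v'_0,v'_1,v'_2)$ is a lattice point of a bounded set, and it determines the wall. So it is enough to exclude large $\rho$, and by duality we may take $v_0\geq0$.

If $v_0=0$ then $x=y=v_1/2\rho<1$ for large $\rho$. All summands then have rank $0$ and are proportional. If $v_0=k>0$ then $t\to\mu$, the rank $v_0'\in[-y,x]$ is bounded, and
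\[0\leq v_1'-tv_0'=2\rho y'\leq2\rho y=k(\mu-t).\]
So the integer $kv_1'-v_1v_0'$ vanishes for large $\rho$, and again the summands are proportional.
\end{proof}

Our unknowns are numbers $J_\ell(v)\in\C$ for $v\in\Lambda_+$ lying on $\ell$, defined and locally constant away from the walls of $v$. We write $J^+_\ell$ and $J^-_\ell$ for the limits from larger and smaller radius, and $J_\infty$ for the value at large radius.

\subsection{Identity in the Kontsevich-Soibelman group}
Let $\Lambda_\ell$ be the semigroup of classes lying on $\ell$ with $n+\gamma\rho(x+y)\geq0$. Each element has finitely many decompositions in $\Lambda_\ell$. So we can exponentiate the completed Lie algebra with basis $\e_v$, $v\in\Lambda_\ell$, and bracket
\[[\e_u,\e_v]=(-1)^{\langle u,v\rangle}\langle u,v\rangle\,\e_{u+v},\]
where $\langle\,,\rangle$ is the Euler form. The first two equations are
\begin{gather}
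\prod_{\lambda\text{ decreasing}}\exp\Big(-\sum_{y/x=\lambda}J_\ell^+(v)\e_v\Big)=\prod_{\lambda\text{ increasing}}\exp\Big(-\sum_{y/x=\lambda}J_\ell^-(v)\e_v\Big),\tag{W1}\\
J_\ell(v)=0\quad\text{unless } v\in\Lambda_\ell.\tag{W2}
\end{gather}
For the geometric invariants, (W1) is the formula of \cite{js,ks} as applied to tilt stability in \cite{ft0,ft1}. Equation (W2) with $\gamma=0$ is the inequality conjectured in \cite{bmt}. With a suitable $\gamma$ it is a theorem \cite{llpz,rek}.

\subsection{D0-D6 and D2-D6 corrections}
Let $M$ be the MacMahon function and put $\sum_ac_a(k)q^a=M((-1)^kq)^{k\chi}$. The third equation is
\begin{equation}\tag{W3}
J_{(s+1,t+1)}(\O(1)v)=J_{(s,t)}(v),\qquad J_\ell(v)=\sum_{a\geq0}c_a(v_0)\,J_{\ell^\vee}(Dv+a\,\pt).
\end{equation}
The sum is finite by (W2). In rank one at large radius it is the DT/PT correspondence.

Both operations in (W3) preserve (W1) and (W2). This is clear for the twist. The map $\e_v\mapsto\e_{Dv}$ is an anti-automorphism which exchanges $x$ and $y$, so it preserves the two orderings in (W1). The map $\e_v\mapsto\sum_ac_a(v_0)\e_{v-a\pt}$ is the automorphism
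\[\exp\operatorname{ad}\Big(\chi\sum_{a\geq1}\sum_{j\mid a}j^{-2}\,\e_{-a\pt}\Big),\]
as in the Baker-Campbell-Hausdorff computation of \cite{sto}. It fixes $x,y$ and does not decrease $n$. The composite of these two maps is an involution, since $D$ changes the sign of the rank.

For the last equation fix a slope $\mu$. Define invariants $Z(v)$ for the classes of positive rank with $v_1/v_0=\mu$ by
\begin{equation}\label{Z}
\exp\Big(-\sum Z(v)\e_v\Big)=\prod_{\lambda\text{ decreasing}}\exp\Big(-\sum_{v_2/v_0=\lambda}J_\infty(v)\e_v\Big).
\end{equation}
They count slope semistable sheaves. Let $N_{d,m}=\sum_{j\mid(d,m)}n_{0,d/j}/j^2$, with $n_{0,0}=-\chi$. For fixed $(v_0,v_1)=(k,c)$, and $z^v=Q^{-\kappa v_2}q^{-\kappa v_3}$, define $L$ by
\begin{equation}\label{L}
\sum Z(v)z^v=\exp\Big(\sum_{d\geq0,\ km>cd}(-1)^{km-cd-1}(km-cd)N_{d,m}Q^dq^m\Big)\sum L(v)z^v.
\end{equation}
By Lemma \ref{finite} and (W2), $J_\infty(v)=0$ for $v_3$ large when $v_0,v_1,v_2$ are fixed. Hence every coefficient in \eqref{Z} and \eqref{L} is a finite sum. In rank $0$ we put $L=J_\infty$. The fourth equation is
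\begin{equation}\tag{W4}
L(v^\vee)=L(v)\quad\text{for }v_0>0,\qquad L(\O_X)=1.
\end{equation}
For the geometric invariants it is known in rank one \cite{toda1,bri}, and for coprime $k,c$ \cite{toda2}. We impose (W3) and (W4) without such restrictions.

\subsection{Induction}\label{ind}
We prove Theorem \ref{free} by induction on $\Delta$. Suppose that all invariants of discriminant less than $\Delta$ are given and satisfy the equations. Let $\Delta(v)=\Delta$.

Ordered factorisations exist and are unique \cite{ks}. So (W1) says exactly that the jump $J_\ell^+(v)-J^-_\ell(v)$ is a certain polynomial in the $J_\ell^-(u)$. Its monomials correspond to decompositions $v=\sum u_i$ in $\Lambda_\ell$ involving at least two values of $y/x$. For such a decomposition $x,y>0$, so $\Delta(u_i)<\Delta$ by \eqref{xy}. The jumps are therefore known. By Lemma \ref{finite} they determine the function $\ell\mapsto J_\ell(v)$ up to an additive constant.

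There are no jumps on lines with $v\notin\Lambda_\ell$, because $\Lambda_\ell$ is closed under addition. By \eqref{xy} and \eqref{n} the radii of these lines form an interval $(0,\rho_0)$. This interval is nonempty exactly when $\xi(v)<-\gamma\sqrt\Delta$, and we then call $v$ \emph{obstructed}. We conclude:
\begin{itemize}
\item if $v$ is obstructed, (W1) and (W2) have exactly one solution in class $v$;
\item otherwise they have exactly one solution for each value of $J_\infty(v)$.
\end{itemize}
It remains to impose (W3) and (W4).

\subsubsection{Rank zero}
The unobstructed classes are those in $\B$. The operations in (W3) carry a solution in class $v$ to a solution in class $\O(1)v$ or $v^*$. By uniqueness, (W3) is automatic for obstructed classes. On $\B$ it is equivalent to the invariance of $J_\infty$.

\subsubsection{Positive rank}
Fix $v_0=k$, $v_1$, $v_2$, and put $B=\Delta^{3/2}/3k^2+\gamma\sqrt\Delta$. The obstructed classes are those with $w>B$, and $\B$ is given by $|w|\leq B$. The quantity $\Delta/v_0$ is additive on classes of equal slope, so \eqref{Z} and \eqref{L} give
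\[L(v)=\sum_{a\geq0}c_a'\,J_\infty(v+a\,\pt)+(\text{terms of smaller discriminant}),\qquad c_0'=1.\]
Thus $L(v)$ is forced for $w>B$, and is zero for $w\gg0$. The values $L(v)$ for $w\leq B$ can be chosen freely, in place of the $J_\infty(v)$. Since $v\mapsto v^\vee$ changes the sign of $w$, equation (W4) fixes the values with $w<-B$ and asks for symmetry on $|w|\leq B$. The definition of $L$ commutes with twisting, because $N_{d,m+d}=N_{d,m}$. So twist invariance is again a condition on $L|_\B$ alone.

\subsubsection{Negative rank}
Here (W3) defines the invariants. They satisfy (W1) and (W2), since the duality operation preserves these equations. As that operation is an involution, (W3) now holds in positive rank too. All the steps are polynomial, and Theorem \ref{free} follows. \qed

\medskip
\noindent\textbf{Example}. For $\Delta=0$ there are no jumps. The choice $L(\O_X^{\oplus k})=1/k^2$ gives the series $k^{-2}M((-1)^kq)^{k\chi}$, which is the D0-D6 partition function on the wall found in \cite{sto}.

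\subsection{Rank one}
The Gopakumar-Vafa invariants of a solution are defined by
\begin{equation}\label{GV}
\sum_{v_0=1,\,v_1=0}L(v)z^v=\exp\Big(\sum_{g,d,j\geq1}\frac{n_{g,d}}{j}\big(2-(-q)^j-(-q)^{-j}\big)^{g-1}Q^{jd}\Big).
\end{equation}
For the geometric solution they are the invariants of GW theory, by the GW/Pairs correspondence \cite{pp,par}. Degree $d$ corresponds to $\Delta=2d/\kappa$. The coefficient of $Q^d$ in \eqref{GV} is $\sum_gn_{g,d}(q+2+q^{-1})^{g-1}$ plus terms from lower degrees. The relation is unitriangular, which proves the following.

\begin{lem}\label{rankone}
In degree $d$, the $n_{g,d}$ with $g-1>m_d$ are determined by invariants of smaller discriminant. Let $m'\leq m_d$ and fix the coefficients of $Q^dq^m$ in \eqref{GV} with $|m|>m'$. A symmetric choice of the remaining coefficients is equivalent to an arbitrary choice of the $n_{g,d}$ with $0\leq g-1\leq m'$.
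\end{lem}

\section{Modular side}\label{mod}

\subsection{S-duality}
For $r\geq1$ let $h_r$ be the vector valued series
\[h_r=\sum J_\infty(v)\,\mathsf q^{\,\kappa\xi(v)-c_2r/24},\qquad \mathsf q=e^{2\pi i\tau}.\]
The sum is over classes $(0,r,v_2,v_3)$ modulo twist, and the components are indexed by $v_2$ modulo $r$. By (W3) it is symmetric under $v_2\mapsto-v_2$. The S-duality conjecture, in the form given by Alexandrov-Pioline \cite{ap} (see \cite[(2.9)]{cyc}), is
\begin{equation}\tag{S}
h_r+\Phi_r(h_1,\dots,h_{r-1})\ \text{ is modular of weight }-3/2.
\end{equation}
Here $\Phi_r$ is an explicit polynomial with nonholomorphic coefficients. The multiplier is a unitary representation of the metaplectic group with finite image.

We use one fact about $\Phi_r$, from Alexandrov-Bendriss \cite{ab} (see also \cite[Section 2.3]{cyc}). \emph{For any $h_1,\dots,h_{r-1}$ which satisfy \emph{(S)}, the equation for $h_r$ has a symmetric solution in $\mathsf q$-series with finitely many negative powers.} The solutions then form a coset of the symmetric weakly holomorphic forms of weight $-3/2$.

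\begin{lem}\label{polar}
If $h_1,\dots,h_{r-1}$ satisfy \emph{(S)}, there is a solution $h_r$ with any given finite symmetric set of terms of exponent less than $-7/24$.
\end{lem}
\begin{proof}
Subtracting one solution, we need a weakly holomorphic form with given terms. By Serre duality \cite[Theorem 3.1]{bor}, a principal part, including its constant term, comes from such a form if and only if it pairs to zero with all holomorphic forms $f$ of weight $7/2$ for the dual multiplier.

Suppose that $f$ has no terms with exponent in $[0,7/24]$. Then $f/\eta^7$ is holomorphic, and its norm is modular invariant and tends to zero at the cusp. So $f=0$ by the maximum principle. Hence the terms with exponent in $[-7/24,0]$ represent every linear functional on the forms $f$, and they can be used to cancel the obstruction.
\end{proof}

An obstructed class has exponent less than $-c_2r/24$. So when $c_2r\geq7$, any values of the obstructed coefficients of $h_r$ extend to a solution of (S).

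\subsection{Holomorphic anomaly}
Let $X$ be the weighted hypersurface of degree $N=5,6,8,10$, so that $\kappa=5,3,2,1$ and $c_2\geq34$. Mirror symmetry gives the invariants of genus $0$ and $1$. For $g\geq2$ one imposes the anomaly equations \cite{bcov} in the polynomial ring of \cite{yy}, regularity at the orbifold point, the conifold gap and the constant map term. These leave exactly the $n_{g,d}$ with $1\leq d\leq(2g-2)/N$ as integration constants \cite{hkq,afkps}. For proofs of the anomaly equations and the gap on the quintic see \cite{cgl,gap}.

The output of the method is therefore a family of identities
\begin{equation}\tag{H}
n_{g,d}=P_{g,d}\big(n_{g',d'}:\ g'\leq g,\ Nd'\leq2g'-2\big)\qquad\text{for }0\leq g-1<Nd/2.
\end{equation}
All the arguments of $P_{g,d}$ have $d'<d$. We use only this shape. For general $X$, (H) means any family of identities of this form, with any constant $N>0$.

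\section{From black holes to GW}\label{gw}

\subsection{Proof of Theorem \ref{barrier}}
We treat the four hypersurfaces together. By \eqref{md} we have $Nd/2\leq m_d$ as soon as
\[d\geq d_0:=\lceil9\kappa N^2/32\rceil.\]
For $N=5,6,8,10$ this gives $d_0=36,31,36,29$, and $Nd_0/2+1=91,94,145,146$.

We construct $J'$ from Theorem \ref{free} by choosing $L|_\B$ in order of increasing $\Delta$. For $\Delta<2d_0/\kappa$, and for all classes of rank at least $2$, we keep the values of $J$.

In rank one and degree $d\geq d_0$, Lemma \ref{rankone} lets us choose the $n_{g,d}$ with $g-1\leq m_d$. This range contains every genus which occurs in (H). For those we take the value of $P_{g,d}$, which depends on lower degrees only. For the others we take $t_{g,d}$.

In rank zero with $\Delta=r^2\geq2d_0/\kappa$, the series $h_1,\dots,h_{r-1}$ and the obstructed coefficients of $h_r$ are already fixed. The remaining coefficients are indexed by $\B$, and by Lemma \ref{polar} we can choose them so that (S) holds.

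The resulting $J'$ satisfies all the equations. If $g\leq Nd_0/2$, the integration constants up to genus $g$ have degree less than $d_0$ and are unchanged. By (H) so is $n_{g,d}$ for every $d$. \qed

\subsection{Application to entropy}
The index of static five-dimensional black holes is
\[\Omega(d)=\sum_g\binom{2g+2}{g+1}n_{g,d}.\]
It is expected that $\log|\Omega(d)|\sim\pi\sqrt{8d^3/9\kappa}$ \cite{kkv}, and there is strong numerical evidence \cite{akp}.

\begin{cor}\label{entropy}
Suppose that \emph{(W1)--(W4)}, \emph{(S)}, \emph{(H)} have a solution for the quintic.
\begin{enumerate}
\item Every sequence $(\Omega(d))_{d\geq36}$, including the zero sequence, comes from a solution.
\item The equations \emph{(W1)--(W4)} and \emph{(H)} do not imply \emph{(S)}.
\end{enumerate}
\end{cor}
\begin{proof}
In each degree $d\geq36$ there is at least one parameter $t_{g,d}$. It enters $\Omega(d)$ with nonzero coefficient and does not affect the other invariants of degree $d$. This gives (1).

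For (2), keep $J$ for $\Delta<16$ and change one symmetric pair of coefficients of positive exponent in $h_4$. Then continue the construction imposing only (H). This is possible because $\Delta\geq16$ means $d\geq40$. The difference of the two series $h_4$ is a nonzero monomial, which is not modular.
\end{proof}

\section{Large black holes}\label{large}

In this section $\gamma=0$ and we prove Theorem \ref{robust}. A rank zero class is \emph{marginal} if $0\leq\xi\leq r^2/40$, where $r=v_1$. We may no longer choose the marginal coefficients of $h_r$. We will steer them instead through bound states of $\O(-r)[1]$ with rank one black holes of discriminant about $r^2/2$.

\subsection{A monotone quantity}
For $v$ lying on $\ell$ put
\[R=2\rho\max(x,y),\qquad E=n-R\rho^2/6.\]
In rank zero, $(R,E)=(v_1,\xi)$ on every line. In rank $\pm k\neq0$, \eqref{xy} gives $\Delta=R(R-2k\rho)$, and $R$ increases from $\sqrt\Delta$ as $\rho$ increases from $0$. In positive rank \eqref{n} becomes
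\begin{equation}\label{E}
\rho=\frac{R^2-\Delta}{2kR},\qquad E=\frac1{k^2}\Big(-\frac{R^3}{24}+\frac{\Delta R}4+\frac{\Delta^2}{8R}\Big)-w,\qquad\frac{dE}{dR}=-\frac{\rho^2}2.
\end{equation}

Let $p$ be a class with $p_0=1$, $p_1=0$ and $\Delta_p=\Delta(p)>0$. Write $\rho_p(R)$ and $E_p(R)$ for its functions \eqref{E}, defined for $R\geq\sqrt{\Delta_p}$. The function $\rho_p$ is nonnegative, increasing and strictly concave. For an integer $j>\sqrt{\Delta_p}$, the rank zero class $p-\O(-j)$ has excess $E_p(j)$.

For any $v$ with $\Delta(v)\geq\Delta_p$ define
\[G_\ell(v)=E-E_p(R).\]
In nonzero rank we have $\rho\leq\rho_p(R)$. So by \eqref{E}, \emph{$G_\ell(v)$ is a nondecreasing function of the radius}. In rank zero it is constant. It is also monotone at walls.

\begin{lem}\label{cone}
Let $v=v'+u_1+\dots+u_m$ be a decomposition in $\Lambda_\ell$ involving at least two values of $y/x$, with $\Delta(v')\geq\Delta_p$. Then $G_\ell(v)\geq G_\ell(v')$. Equality forces $R(v)=R(v')$ and $n(v)=n(v')$.
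\end{lem}
\begin{proof}
Write $R\geq R'$ for the two values. We first check that $\rho\leq\rho_p(R)$. If $v'$ has nonzero rank then $\rho\leq\rho_p(R')\leq\rho_p(R)$. If $v'$ has rank zero then $x'=y'$, and some $u_i$ has nonzero rank. Hence $R\geq R'+2\rho$. Since $R'\geq\sqrt{\Delta_p}\geq\Delta_p/R$, the bound follows.

Now $n(u_i)\geq0$, so
\[E(v)-E(v')=n(v)-n(v')-(R-R')\rho^2/6\geq-(R-R')\rho_p(R)^2/6.\]
If $R>R'$, concavity shows that $\rho_p$ lies strictly above the linear function on $(R',R)$ with end values $0$ and $\rho_p(R)$. Therefore
\[E_p(R')-E_p(R)=\frac12\int_{R'}^R\rho_p^2>(R-R')\rho_p(R)^2/6.\]
Adding the two inequalities proves the lemma.
\end{proof}

\subsection{Control classes}
For large $r$ let $\mathcal P_r$ be the finite set of classes $p=(1,0,-\Delta_p/2,w)$ with
\[r^2/2\leq\Delta_p<r^2/2+2r,\qquad0\leq E_p(r)\leq r^2/40.\]
The degree $\kappa\Delta_p/2$ takes $\kappa r$ consecutive values. So every marginal class with $v_1=r$ is a twist of $p-\O(-r)$ for some $p\in\mathcal P_r$. From \eqref{E} and Riemann-Roch we get, uniformly in $p$,
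\begin{gather*}
w=\tfrac{11}{96}r^3+O(r^2),\qquad \tfrac13\Delta_p^{3/2}=\tfrac1{6\sqrt2}r^3+O(r^2),\\
E_p(r-1)-E_p(r)=\tfrac1{32}r^2+O(r),\qquad\langle\O(-r),p\rangle=\tfrac\kappa{32}r^3+O(r^2).
\end{gather*}
Note that $11/96=0.1145\ldots$ and $1/(6\sqrt2)=0.1178\ldots$. Choose $r_1$ so large that for $r\geq r_1$ and $p\in\mathcal P_r$,
\begin{equation}\label{choice}
\Delta_p/40<\xi(p)<\Delta_p^{3/2}/6,\qquad E_p(r-1)>r^2/40,\qquad\langle\O(-r),p\rangle\neq0.
\end{equation}
We also require $c_2r_1\geq7$, and $Nd\leq m_d$ for $d\geq\kappa r_1^2/4$. Set $d_1=\lceil\kappa r_1^2/2\rceil$.

\subsection{Initial values}
Choose radii $\epsilon(|v_0|,\Delta)>0$ which avoid all walls. The \emph{initial value} of $v$ is $J_\ell(v)$ on the line of this radius. We take the radii small enough that:
\begin{enumerate}
\item[(a)] an obstructed class is outside $\Lambda_\ell$ on its initial line;
\item[(b)] if $p\in\bigcup_{r\geq r_1}\mathcal P_r$, $\Delta_p\leq\Delta(v)$, and $G_\ell(v)\leq0$ on some line, then $G_\ell(v)\leq0$ on the initial line.
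\end{enumerate}
All sufficiently small radii will do. Indeed, for given rank and discriminant only finitely many $p$ occur. The values of $\xi$ concerned by each condition are discrete and bounded above, and it is enough to treat the largest.

By section \ref{ind}, an unobstructed class can be assigned any value on any one line. We therefore obtain a solution of the wall-crossing equations of Theorem \ref{robust} from the following rules, applied in order of increasing $\Delta$ and extended by (W3).
\begin{enumerate}
\item[(i)] For $\Delta<r_1^2/2$ keep $J$.
\item[(ii)] Keep the initial values of $J$ in rank at least $2$ and on marginal classes.
\item[(iii)] Keep them on rank one classes with $m=-\kappa w<-m_d/2$, except that the initial values of the control classes are parameters.
\item[(iv)] Choose the other rank one invariants so that (W4) holds and the $n_{g,d}$ with $g-1\leq m_d/2$ take prescribed values, using Lemma \ref{rankone}. These values are given by (H) if $g-1<Nd/2$. Otherwise they are the values we wish to attain if $d\geq d_1$, and those of $J$ if $d<d_1$.
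\item[(v)] The values $J_\infty(v)$ in rank zero with $\xi>v_1^2/40$ are parameters.
\end{enumerate}
Every solution obtained in this way satisfies (H). It also has the initial values required in Theorem \ref{robust}, because the classes in (iv) have $\xi\geq\Delta^{3/2}/6$. We have to choose the parameters so that (S) holds.

\begin{lem}\label{steer}
Change the parameter of one class $p\in\mathcal P_r$ by $\delta$. Then:
\begin{enumerate}
\item $h_1,\dots,h_{r-1}$ do not change;
\item among the coefficients of $h_r$ with $\xi\leq E_p(r)$, only those of $p-\O(-r)$ and its dual change, and they change by $C\delta$ for a constant $C\neq0$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $\delta J$ for the difference of the two solutions. It vanishes for $\Delta<\Delta_p$. Call a class \emph{special} if, up to twist and $D$, it is $p$ or $p-\O(-j)$ for an integer $j>\sqrt{\Delta_p}$. Special classes have $G_\ell=0$. We prove by induction on $\Delta$ that
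\begin{equation}\label{support}
\delta J_\ell(v)\neq0\quad\Longrightarrow\quad G_\ell(v)>0\ \text{ or }v\text{ is special}.
\end{equation}
By (W3) it is enough to consider $v_0\geq0$.

Suppose that $\delta J(v)$ jumps at a line with $G_\ell(v)\leq0$. Some monomial in the jump then contains a class $v'$ with $\delta J^-_\ell(v')\neq0$. By induction and monotonicity in the radius, either $G_\ell(v')>0$ or $v'$ is special. Lemma \ref{cone} shows that $v'$ is special, $R(v)=R(v')$ and $n(v)=n(v')$.

Adding anything to a class with $x'=y'$ increases $R$, so $v'$ has rank $\pm1$. Say it has rank $1$, the other case being dual. Then $x'=y'+1$, so $v-v'$ has $x=0$, $n=0$ and $0<y\leq1$. Its rank is an integer, so $v-v'=-\O(s)$ with $s\in\Z$. Thus $v$ is special of rank zero, and the monomial is the two-body term.

Now let $v$ be non-special, with $G_\ell(v)\leq0$ on some line. The radii of such lines form an interval, on which $\delta J(v)$ is constant by what we just proved. By (b) this interval contains the initial line. The constant is zero if $v$ is obstructed or falls under (ii) or (iii). It is zero under (v) too, since the interval then contains all radii and $\delta J_\infty(v)=0$. Case (iv) does not occur, because there
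\[G_\ell(v)\geq\xi(v)-E_p(\sqrt\Delta)\geq\Delta^{3/2}/6-\xi(p)>0\]
by \eqref{choice}. This proves \eqref{support}.

Let $\sqrt{\Delta_p}\leq j<r$. Then $E_p(j)>r^2/40$ by \eqref{choice}, so the obstructed and marginal coefficients of $h_j$ have $G<0$ and do not change. Its other coefficients are fixed by (v). This gives (1).

In (2), only special classes can change, by \eqref{support}. They are marginal, so their initial values are fixed. We have found all their jumps. For $p-\O(-r)$ the two-body term contributes
\[(-1)^{I-1}I\,\delta,\qquad I=\langle\O(-r),p\rangle\neq0,\]
since line bundles have invariant $1$. If this class is a twist of its own dual, the dual decomposition contributes the same amount once more. In both cases $C\neq0$.
\end{proof}

\subsection{Proof of Theorem \ref{robust}}
Start with all parameters at the values they have for $J$. The resulting solution agrees with $J$ for $\Delta<r_1^2$, so (S) holds for $r<r_1$.

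Suppose that (S) holds below some $r\geq r_1$. By Lemma \ref{polar} there is a solution $\tilde h_r$ of (S) with the same obstructed coefficients as $h_r$. Go through the finitely many marginal classes with $v_1=r$, up to twist and duality, in order of increasing $\xi$. For each one use Lemma \ref{steer} to make its coefficient equal to that of $\tilde h_r$. This does not disturb $h_1,\dots,h_{r-1}$, the obstructed coefficients, or the marginal coefficients already treated. Finally use (v) to match the remaining coefficients. Now $h_r=\tilde h_r$.

Step $r$ changes only invariants with $\Delta\geq r^2/2$. So each invariant is eventually constant, and the limit is the required solution $J'$. \qed

\section{Appendix}
We show that for $\gamma=0$ the equations imply the Castelnuovo bound. The argument is the numerical form of the proofs in \cite{lr,afkps}.

First, a rank zero class with $v_1=r$ and a nonzero invariant has $\xi\geq-r^3/24$. Otherwise $n<0$ for $\rho\leq r/2$ by \eqref{n}. For $\rho>r/2$ we have $x=y<1$, so there are no walls, and all its invariants vanish.

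Next we show by induction on $b\geq0$ that all invariants of $v=(1,0,-b,w)$ vanish when $w>b(b+1)/2$. This is (W2) if $b=0$. For $b>0$ the class is obstructed, since $(2b)^{3/2}/3<b^{3/2}\leq b(b+1)/2$. So it is enough to show that there are no jumps.

On a line with $v\in\Lambda_\ell$ we have $s<t<0$, $st=2b$ and $n=b|s+t|/3-w\geq0$. Hence
\[|s+t|>3(b+1)/2\geq3\sqrt b.\]
It follows that $|s|>2|t|$ and $|t|<2$. The first inequality gives $y<1$ and $x<2$. So a decomposition of $v$ has one summand of rank one, and the others have rank zero. The latter have total $v_1$ at most $2\rho y=|t|<2$. Thus
\[v=\O(-1)\cdot(1,0,-b',w')+\big(0,1,\tfrac{s+t}2,a\big),\]
and $|t|\geq1$, so that $b>1$. Put $u=b-b'=(|s+t|-1)/2$, which is greater than $1$. If both summands have nonzero invariants, then $w'\leq b'(b'+1)/2$ and $a\leq(u+\frac12)^2/2+\frac1{24}$. Therefore
\[w=a+w'+b'-\tfrac16\leq\tfrac12b(b+1)-b'(u-1),\]
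a contradiction.

With $b=d/\kappa$, the exponents of $q$ in the rank one series are thus at least $-C(d)$, where $C(d)=d^2/2\kappa+d/2$. The function $C$ is superadditive, so the bound passes through \eqref{L} and \eqref{GV}. Hence $n_{g,d}=0$ for $g>1+C(d)$.

\end{document}
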